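\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\lbd}{\underline{\dim}_{\mathrm B}}
\newcommand{\ad}{\dim_{\mathrm A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}

\title{Typical random fractals with non-computable dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fraser showed that a Baire typical attractor of a random iterated function system has the smallest Hausdorff dimension which the system allows, and asked how this number can be computed. We prove that in general it cannot be, and we determine exactly which numbers occur. For affine maps with rational coefficients, the typical Hausdorff dimensions are precisely the non-negative reals which are lower limits of computable sequences of rationals. Non-computable values already appear for strongly separated systems in $\R^3$. The obstruction persists without randomness. The correlation dimensions of rational self-affine measures are precisely the non-negative limits of computable sequences, and no algorithm finds the Assouad dimension of a strongly separated rational self-affine set in $\R^3$, even to within $1/10$.
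\end{abstract}

\section{Introduction}

This paper is about whether the dimension of a fractal can be calculated from the maps which generate it. Our starting point is Fraser's study \cite{fraser} of random iterated function systems (RIFSs). He proved that the dimensions of a typical attractor, in the sense of Baire, are extremal among all the attractors of the system. He left open how to compute the extremal values, and whether anything non-trivial can be said about them in general \cite[Section 5, (2)]{fraser}.
\\ \\
We answer this question for the Hausdorff and lower box dimensions of affine systems. So that nothing can be hidden in the coefficients, we take them to be rational. The typical dimension then satisfies one weak restriction, which comes from computability theory, and we show that there is no other. In particular, there is a finite list of rational affine maps of $\R^3$ whose typical dimension cannot be computed by any algorithm. The construction also applies to two standard quantities of the deterministic theory: the correlation dimension of a self-affine measure and the Assouad dimension of a self-affine set. For each of these quantities, a general dimension formula which can be evaluated to any given accuracy does not exist.

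\subsection{The random model}

An iterated function system (IFS) is a finite set of contractions, and a RIFS is a finite family $\I=\{\I_i\}_{i\in D}$ of IFSs. Our maps act on $\R^d$. Fix a non-empty compact set $K$ which all of them map into itself. For a word $w=w_1\dots w_n$ over $D$ and a sequence $\omega\in\Omega=D^{\mathbb N}$, let
\[
K_w=\bigcup_{S_1\in\I_{w_1},\dots,S_n\in\I_{w_n}}S_1\circ\dots\circ S_n(K)
\qquad\text{and}\qquad
F_\omega=\bigcap_n K_{\omega_1\dots\omega_n}.
\]
The sets in the union are called \emph{cylinders of depth $n$}. The attractor $F_\omega$ does not depend on $K$.

\begin{defn}
A system is \emph{rational affine} if each map has the form $p\mapsto Ap+a$, where $A$ is invertible, $\|A\|<1$, and $A$ and $a$ have rational entries. It is \emph{strongly separated} if $K$ can be chosen, with non-empty interior, so that for each $i\in D$ the sets $S(K)$, $S\in\I_i$, are pairwise disjoint.
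\end{defn}

Strong separation implies the uniform open set condition of \cite{fraser}. A \emph{rational self-affine measure} is the probability measure $\mu=\sum_S p_S\,\mu\circ S^{-1}$ determined by a rational affine IFS and a probability vector $(p_S)$ with rational entries.

\subsection{Dimension}

We write $\hd$ for Hausdorff dimension and $N_\delta(F)$ for the least number of open sets of diameter at most $\delta$ which cover $F$. The lower box dimension is
\[
\lbd F=\liminf_{\delta\to0}\frac{\log N_\delta(F)}{-\log\delta}.
\]
The Assouad dimension $\ad F$ is the infimum of those $t$ for which
\[
N_r\big(F\cap B(p,R)\big)=O\big((R/r)^t\big)
\]
uniformly in $p\in F$ and $0<r<R<1/2$. For a compactly supported probability measure $\mu$, let $C_\delta(\mu)=\sum_Q\mu(Q)^2$, where $Q$ runs over the cubes of the $\delta$-mesh. The \emph{lower correlation dimension} of $\mu$ is
\[
\liminf_{\delta\to0}\frac{\log C_\delta(\mu)}{\log\delta}.
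\]
If the limit exists, it is called the \emph{correlation dimension}. Box and correlation dimensions may be calculated along any geometric sequence of scales.

\subsection{Computable numbers}

A sequence of rationals $(r_k)$ is \emph{computable} if some algorithm returns $r_k$ on input $k$. A real number $s$ is \emph{computable} if there is such a sequence with $|r_k-s|\leq1/k$ for all $k$. We need two larger classes.

\begin{defn}
A real number belongs to $\Delta_2$ if it is the limit of a computable sequence of rationals, and to $\Sigma_2$ if it is the lower limit of such a sequence.
\end{defn}

The computable numbers form a proper subset of $\Delta_2$, which is a proper subset of $\Sigma_2$, see \cite{zw}.

\subsection{The topological approach}

Give $\Omega$ the product topology, and call a property \emph{typical} if it holds on a residual subset of $\Omega$.

\begin{thm}[{\cite[Theorem 2.1]{fraser}}]\label{fraserthm}
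Let $\I$ be a RIFS of bi-Lipschitz contractions. For typical $\omega$, the Hausdorff and lower box dimensions of $F_\omega$ are, respectively,
\[
\hd\I:=\inf_{\omega'\in\Omega}\hd F_{\omega'}
\qquad\text{and}\qquad
\lbd\I:=\inf_{\omega'\in\Omega}\lbd F_{\omega'}.
\]
\end{thm}

For similarities satisfying the uniform open set condition, both numbers equal the least of the similarity dimensions of the $\I_i$ \cite[Theorem 2.4]{fraser}. For affine maps they can be smaller than the dimension of the attractor of every $\I_i$ \cite[Section 4.2]{fraser}. The typical Assouad dimension is treated in \cite{fmt}.

\subsection{Dimension formulae and undecidability}

The known positive results for affine systems require generic parameters, irreducibility or special structure. Falconer found the Hausdorff dimension \cite{falconer88} and the correlation dimension \cite{falconer99} for almost all translations, under a bound on the norms of the matrices. Under irreducibility and separation assumptions, the Hausdorff dimension equals Falconer's affinity dimension, by work of B\'ar\'any, Hochman and Rapaport \cite{bhr} in the plane and of Li, Pan and Zhang \cite{lpz} in all dimensions. Morris \cite{morris} proved that the affinity dimension is computable. For formulae for the Assouad dimension of particular classes of self-affine sets, see \cite{mackay, bkr, book}.
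\\ \\
On the negative side, Dube \cite{dube} showed that certain intersection problems for self-affine sets are undecidable, and Jolivet and Kari \cite{jk} did the same for the problem of empty interior in the graph-directed setting. These are exact yes-or-no properties, and their undecidability does not prevent the approximation of a dimension. Tsitsiklis and Blondel \cite{tb} used singular matrices to show that the lower spectral radius cannot be approximated. We do not know of an earlier non-computability result for a dimension of a rational affine system.
\\ \\
We borrow two ideas. The use of triangular $3\times3$ matrices to compare two words goes back to Paterson \cite{paterson}. The description of the range of an invariant as a class in the arithmetical hierarchy, obtained by making a machine control the frequency of a symbol, follows Hochman and Meyerovitch \cite{hm} and Hochman \cite{hochman}, who characterised the entropies of multidimensional shifts of finite type and cellular automata. Our difficulty is that an IFS has no forbidden words. Nothing forces $\omega$ to follow the machine, and all other sequences have to be controlled as well.

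\section{Results}

We first state the result for random attractors, and then its deterministic counterparts.

\subsection{Results in the random setting}

\begin{thm}\label{main}
For a real number $s\geq0$ the following are equivalent:
\begin{itemize}
\item[(1)] $s\in\Sigma_2$;
\item[(2)] $s$ is the typical Hausdorff dimension of a rational affine RIFS;
\item[(3)] $s$ is the typical lower box dimension of a rational affine RIFS;
\item[(4)] there is a strongly separated rational affine RIFS such that, for typical $\omega$,
\[
\hd F_\omega=\lbd F_\omega=s.
\]
\end{itemize}
If $s<1/2$, then the RIFS in (4) can be chosen to act on $\R^3$.
\end{thm}

Thus a typical dimension need not be computable. It need not even be the limit of a computable sequence, so one cannot rescue the situation by giving up error bounds. We prove that (2) and (3) each imply (1) in Section \ref{necessary}, and that (1) implies (4) in Section \ref{mainproof}. The other implications are trivial.

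\subsection{Results in the deterministic setting}

\begin{thm}\label{corr}
Let $s\geq0$.
\begin{itemize}
\item[(1)] Some rational self-affine measure has lower correlation dimension $s$ if and only if $s\in\Sigma_2$.
\item[(2)] Some rational self-affine measure has correlation dimension $s$ if and only if $s\in\Delta_2$.
\end{itemize}
In both parts the IFS can be chosen to be strongly separated and, if $s<1/2$, to act on $\R^3$.
\end{thm}

\begin{thm}\label{assouad}
There is an algorithm which, given a Turing machine, produces a strongly separated rational affine IFS on $\R^3$ whose attractor $F$ satisfies
\begin{itemize}
\item[(1)] $\ad F\leq3/2$ if the machine halts on the blank tape;
\item[(2)] $\ad F\geq9/5$ if it does not.
\end{itemize}
Consequently, no algorithm computes the Assouad dimension of all such attractors to within $1/10$.
\end{thm}

Theorem \ref{corr} is proved in Sections \ref{necessary} and \ref{corrproof}, and Theorem \ref{assouad} in Section \ref{assouadproof}.

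\section{Proofs}

The attractors we construct consist of sums $\sum_j\varepsilon_jf_j$, where the $\varepsilon_j$ are integer digits and $|f_j|$ is usually about $b^{-j}$ for a large base $b$. One letter, $0$, behaves differently. If the letters before it, read backwards, give the first $g$ steps of a certain computation, then an exact cancellation shortens its vector by a factor of about $b^{-g}$. This opens a range of scales in which the attractor has no structure, and the dimension is read off at the end of that range.

\subsection{Preliminary observations}

\begin{lma}\label{lowerbox}
For every rational affine RIFS,
\[
\lbd\I=\liminf_{\delta\to0}\ \min_{\omega\in\Omega}\frac{\log N_\delta(F_\omega)}{-\log\delta}.
\]
\end{lma}

\begin{proof}
The inequality $\geq$ is clear. Let $t$ exceed the right-hand side, and let $v$ be a finite word with $c_v$ cylinders. Since $N_\delta(F_{v\omega})\leq c_vN_\delta(F_\omega)$, there are arbitrarily small $\delta$ for which some $\omega$ satisfies $N_\delta(F_{v\omega})\leq\delta^{-t}$. By compactness, an open cover of $F_{v\omega}$ also covers $K_w$ for some long prefix $w$ of $v\omega$. So the same bound holds for every sequence beginning with $w$. Repeating this step with $w$ in place of $v$, and with $\delta$ tending to $0$, we build a sequence whose attractor has lower box dimension at most $t$.
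\end{proof}

\begin{lma}\label{sums}
Let $0<\tau<1$, $L\geq1$ and $b^{1-\tau}\geq16L^2$. Let $\ell:J\to\{1,\dots,n\}$ be injective, and suppose that
\[
\tfrac12b^{1-\ell(j)}\leq|x_j|\leq Lb^{1-\ell(j)}\qquad(j\in J).
\]
Then different choices of integers $0\leq\varepsilon_j<b^\tau$ give sums $\sum_{j\in J}\varepsilon_jx_j$ which differ by more than $b^{-n}$.
\end{lma}

\begin{proof}
Let $l$ be the least value of $\ell(j)$ at which the two choices disagree. The sums differ by at least
\[
\tfrac12b^{1-l}-\sum_{k>l}Lb^{\tau+1-k}\geq b^{1-l}\big(\tfrac12-2Lb^{\tau-1}\big)\geq\tfrac38b^{1-l}>b^{-n}.\qedhere
\]
\end{proof}

\subsection{Proof of the necessary conditions}\label{necessary}

Fix a rational affine RIFS on $\R^d$, and take $K$ to be a closed ball of rational radius centred at the origin.
\\ \\
\textbf{Hausdorff dimension.} For $m\geq1$, let $T_m$ be the set of positive rationals $t$ with the following property: some $K_w$ is covered by finitely many open balls, with rational centres and rational diameters $\delta_i<1$, such that $\sum_i\delta_i^t<1/m$. Whether given balls cover $K_w$ is decidable, since $K_w$ is a finite union of rational ellipsoids. The strict inequality can be verified in finite time when it is true. So an algorithm can list the pairs $(m,t)$ with $t\in T_m$. The numbers $h_m=\inf T_m$ are non-decreasing, and $T_m$ contains every rational greater than $h_m$.
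\\ \\
We claim that $h_m\to\hd\I$. If $t>\hd\I$ is rational, then some $F_\omega$ has zero $t$-dimensional Hausdorff measure, and compactness gives $t\in T_m$ for every $m$. Conversely, suppose that $t\in T_m$ for every $m$. Given $k\geq1$ and a word $v$ with $c_v$ cylinders, choose $w$ witnessing $t\in T_{kc_v}$. Then $K_{vw}$ has a cover with $\sum_i|U_i|^t<1/k$. Doing this successively for $k=1,2,\dots$ produces an $\omega$ with $\mathcal H^t(F_\omega)=0$, and the claim follows.
\\ \\
Now list without repetition the pairs of positive integers $(m,k)$ with $k/m\in T_m$ and $k/m\leq d+1$, and output $k/m$ for each. Every $m$ contributes finitely many terms. They are all at least $h_m$, and one of them is at most $h_m+1/m$. The output therefore has lower limit $\hd\I$, so $\hd\I\in\Sigma_2$.
\\ \\
\textbf{Box and correlation dimensions.} Choose an integer $c$ such that all cylinders of depth $cn$ have diameter at most $2^{-n}$. For a word $w$ of length $cn$, count the cubes of the $2^{-n}$-mesh which contain the centre of a cylinder of $K_w$. This number is computable, and is within a bounded factor of $N_{2^{-n}}(F_\omega)$ whenever $\omega$ begins with $w$. Minimising over $w$ and using Lemma \ref{lowerbox} gives $\lbd\I\in\Sigma_2$.
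\\ \\
Similarly, let $\mu$ be a rational self-affine measure. Moving the mass of each cylinder of depth $cn$ to its centre changes $C_{2^{-n}}(\mu)$ by a bounded factor, and gives a rational number which can be computed from $n$. This proves the `only if' statements of Theorem \ref{corr}. \hfill\qed

\subsection{Queue machines}

An \emph{instruction} is a quadruple $(q,c,q',v)$, where the states $q,q'$ and the symbol $c$ are positive integers, and $v$ is a non-empty word of positive integers. It applies when the machine is in state $q$ and $c$ is at the front of the queue. Its effect is to delete this $c$, append $v$ to the back of the queue, and change the state to $q'$.
\\ \\
A \emph{queue machine} is a finite set of instructions, at most one for each pair $(q,c)$, none of which has $q'=1$. It starts in state $1$ with the single symbol $1$ in the queue, and stops if no instruction applies. The queue is never empty. The \emph{computation} of the machine is the sequence $t_1t_2\dots$ of instructions which it performs. Since state $1$ is never revisited, $t_j\neq t_1$ for $j>1$.

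\begin{lma}\label{machine}
\
\begin{itemize}
\item[(1)] From a Turing machine one can effectively construct a queue machine whose computation is finite exactly when the Turing machine halts on the blank tape.
\item[(2)] From an algorithm for a sequence of rationals $r_k\in[0,1]$ one can effectively construct a queue machine with infinite computation, and a set of `marked' instructions, such that the proportion of marked instructions among $t_1,\dots,t_n$ has the same lower and upper limits as $(r_k)$.
\end{itemize}
\end{lma}

\begin{proof}
(1) We use the standard simulation of a one-tape machine. The used part of the tape and an end marker are stored in cyclic order, with one cell held in the state and the others in the queue. The scanned cell also records the state of the Turing machine. The instruction $t_1$ sets this up. Afterwards each step reads a cell and writes out the cell previously held. Every two neighbouring cells are seen together, so one move of the Turing machine can be performed in each circuit of the tape. An extra cell is written when the head leaves the used part.
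\\ \\
(2) We apply this simulation to a Turing machine whose tape has several tracks, one of which says whether a cell is marked. An instruction is marked if it reads a marked cell. The Turing machine works in phases. In phase $m$ it does the following.
\begin{itemize}
\item[(a)] It extends the used tape to exactly $m^2$ cells.
\item[(b)] It simulates the first $m$ steps of a fixed machine which lists $r_1,r_2,\dots$. Let $r'_m$ be the last term completed, or $0$ if there is none.
\item[(c)] It adds marks, or removes them, one at a time until exactly $\lfloor r'_mm^2\rfloor$ cells are marked.
\item[(d)] On another track, it counts through all binary words of length $m^2$.
\end{itemize}
All of this can be done within the $m^2$ cells. Steps (a)--(c) take time polynomial in $m$, while (d) takes $2^{m^2}$ moves up to a polynomial factor. Apart from initial zeros, $(r'_m)$ is the sequence $(r_k)$ with each term repeated finitely often, so the two have the same lower and upper limits.
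\\ \\
In each circuit of phase $m$, the proportion of marked instructions lies between $r'_{m-1}$ and $r'_m$, up to $O(1/m)$. The length of a circuit is negligible compared with the time already elapsed. Hence every limit point of the overall proportion lies between $\liminf r_k$ and $\limsup r_k$. On the other hand, step (d) of phase $m$ is so much longer than everything before it that the overall proportion at its end is $r'_m+o(1)$. Both extremes are therefore limit points.
\end{proof}

\subsection{Matrices which check a computation}\label{matrices}

Fix a queue machine, and an integer $H\geq3$ such that its states and symbols are all smaller than $H-1$. We add two instructions which do not belong to the machine: the \emph{idle} instruction $(1,1,1,1)$, denoted by $0$, and the \emph{dummy} instruction $(H-1,1,H-1,1)$. Let $L=3H^2$, let $0<\tau<1$, and let $b$ be an integer with
\begin{equation}\label{base}
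b^{1-\tau}\geq16L^2.
\end{equation}
For an instruction $i=(q,c,q',v)$, where $v$ has symbols $v(1),\dots,v(|v|)$, put
\[
B_i=\begin{pmatrix}
1&-Hq-c+Hq'/b&\sum_{l}v(l)\,b^{-l}\\
0&b^{-1}&0\\
0&0&b^{-|v|}
\end{pmatrix},
\qquad
u=\begin{pmatrix}H+1\\1\\1\end{pmatrix}.
\]
Let $e_1,e_2,e_3$ be the standard basis, and write $x(p)$ for the first coordinate of $p\in\R^3$. Then
\begin{equation}\label{eigen}
B_ie_1=e_1\qquad\text{and}\qquad B_0u=b^{-1}u.
\end{equation}
In any product of these matrices the $(1,2)$ entry has modulus at most $2H^2$, and the other non-zero entries have modulus at most $1$. So every product has norm at most $L$.

\begin{lma}\label{check}
Let $i_1\dots i_n$ be a word of instructions which is empty or has $i_1\neq0$. Let $g$ be the length of its longest common prefix with the computation $t_1t_2\dots$. Then $p=B_{i_n}\cdots B_{i_1}u$ satisfies
\[
\tfrac12b^{-g}\leq|x(p)|\leq|p|\leq Lb^{-g}.
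\]
\end{lma}

\begin{proof}
Write $i_j=(q_j,c_j,q'_j,v_j)$ and $q'_0=1$, and let $c'_j$ be the $j$th symbol of the word $1v_1\dots v_n$. Interpret all undefined terms as $0$. Induction on $n$ gives
\[
p=\Big(\sum_{j\geq1}d_jb^{1-j},\ b^{-n},\ b^{-|v_1\dots v_n|}\Big),
\qquad d_j=H(q'_{j-1}-q_j)+(c'_j-c_j).
\]
The $d_j$ are integers with $|d_j|<H^2$. Since $|c'_j-c_j|<H$, we have $d_j=0$ exactly when $q_j=q'_{j-1}$ and $c_j=c'_j$. In particular, $d_{n+1}\neq0$.
\\ \\
Suppose that $j\leq n$ and $i_1\dots i_{j-1}=t_1\dots t_{j-1}$. After $j-1$ steps the machine is in state $q'_{j-1}$, with $c'_j$ at the front of its queue. So $d_j=0$ exactly when $i_j$ applies at this moment. The dummy instruction never applies. The idle instruction is excluded for $j=1$ by hypothesis, and does not apply for $j>1$ because the state is no longer $1$. Thus $d_j=0$ exactly when $t_j$ exists and equals $i_j$.
\\ \\
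It follows that the first non-zero $d_j$ is $d_{g+1}$. The later terms of the series sum to at most $b^{-g}H^2/(b-1)\leq\frac12b^{-g}$ in modulus. Finally, the other two coordinates of $p$ are at most $b^{-n}\leq b^{-g}$.
\end{proof}

Put $A_i=b^{-1}B_i$, and let $K$ be the closed ball of radius $4Lb^\tau$ about the origin. By (\ref{base}), if $\|A\|\leq L/b$ and $|a|\leq2Lb^\tau$, then
\begin{equation}\label{sep}
AK+a\subseteq\overline{B}(a,1/4)\subseteq K.
\end{equation}
All the systems on $\R^3$ below satisfy these two bounds, and within each IFS the translations are distinct integer vectors. They are therefore strongly separated.

\subsection{The construction}\label{construction}

Let $s\in\Sigma_2$ with $0<s<1/2$. For every sufficiently small rational $\eta>0$, we can choose rationals $\alpha_-$, $\alpha_+=\alpha_-+\eta$ and $\tau$ with
\begin{equation}\label{parameters}
10\eta\leq\alpha_-\leq2s\leq\alpha_+\qquad\text{and}\qquad\alpha_++120\eta\leq\tau<1.
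\end{equation}
The number $(2s-\alpha_-)/\eta$ is the lower limit of a computable sequence in $[0,1]$, which we take to be convergent if $s\in\Delta_2$. Apply Lemma \ref{machine} (2) to this sequence, and Section \ref{matrices} to the resulting machine. Take $b$ to be a power of $2$ such that (\ref{base}) holds, the numbers $b^{\alpha_\pm}$, $b^\tau$ and
\[
N=b^{\eta/2}
\]
are integers, and $N$ exceeds the number of instructions of the machine.
\\ \\
Let $D=\{0,\dots,N-1\}$. The letter $0$ stands for the idle instruction, each instruction of the machine is given one letter, and all remaining letters stand for the dummy instruction. Put $\alpha(0)=\tau$, put $\alpha(i)=\alpha_+$ if $i$ is marked, and put $\alpha(i)=\alpha_-$ otherwise. Writing $\sigma_n=\alpha(t_1)+\dots+\alpha(t_n)$, we have
\begin{equation}\label{frequency}
\liminf_{n\to\infty}\frac{\sigma_n}{2n}=s,
\end{equation}
and the limit exists if $s\in\Delta_2$. Let $u_0=u$, let $u_i=e_1$ for $i\neq0$, and define
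\[
\I_i=\big\{p\mapsto A_ip+\varepsilon u_i\ :\ \varepsilon=0,1,\dots,b^{\alpha(i)}-1\big\}\qquad(i\in D).
\]
The attractors of this RIFS are
\[
F_\omega=\Big\{\sum_{j\geq1}\varepsilon_jf_j\ :\ \varepsilon_j\in\mathbb Z,\ 0\leq\varepsilon_j<b^{\alpha(\omega_j)}\Big\},
\qquad f_j=A_{\omega_1}\cdots A_{\omega_{j-1}}u_{\omega_j}.
\]
Let $\mu_\omega$ be the distribution of this sum when the digits $\varepsilon_j$ are independent and uniform.
\\ \\
We call the indices $j$ \emph{times}, and intervals of times are intervals of integers. A \emph{run} is a maximal interval $(a,a+T]$ of times at which the letter is $0$. Its \emph{delay} is the largest $g$, with $0\leq g\leq a$, such that
\[
\omega_a\omega_{a-1}\dots\omega_{a-g+1}=t_1t_2\dots t_g.
\]
We give each time a \emph{level}. If $\omega_j\neq0$, then $\ell(j)=j$. In a run with delay $g$ we set
\[
\ell(a+i)=a+g+2i-1\qquad(1\leq i\leq T).
\]
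By (\ref{eigen}) and Lemma \ref{check}, for every $j$,
\begin{equation}\label{size}
\tfrac12b^{1-\ell(j)}\leq|x(f_j)|\leq|f_j|\leq Lb^{1-\ell(j)}.
\end{equation}
The level $\ell(j)$ is at least $j$ and depends only on $\omega_1\dots\omega_j$. So, for $w\in D^n$, we may define
\[
E(w)=\sum_{l=1}^n\max\{\alpha(w_j):\ell(j)=l\},
\]
where the maximum of the empty set is $0$.

\begin{lma}\label{mass}
If $x(U)$ lies in an interval of length $b^{-n}$, then $\mu_\omega(U)\leq b^{-E(\omega_1\dots\omega_n)}$.
\end{lma}

\begin{proof}
For each level $l\leq n$ which occurs, select one time attaining the maximum, and condition on the digits at all other times. By (\ref{size}) and Lemma \ref{sums}, at most one of the $b^{E(\omega_1\dots\omega_n)}$ equally likely choices of the selected digits gives a point of $U$.
\end{proof}

\begin{lma}\label{cover}
Let $w^{(n)}=t_nt_{n-1}\dots t_10^n$. Then $K_{w^{(n)}}$ is covered by $b^{\sigma_n}$ sets of diameter $O(b^{-2n})$.
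\end{lma}

\begin{proof}
There are $b^{\sigma_n}$ choices for the first $n$ digits. The next $n$ times form a run with delay $n$, so their levels are distinct and greater than $2n$. By (\ref{size}), their digits move a cylinder by $O(b^{-2n})$. Each cylinder of depth $2n$ has diameter $O(b^{-2n})$ as well.
\end{proof}

\subsection{The main estimate}

We now show that no words do asymptotically better than the $w^{(n)}$. There is something to prove, because a delayed digit may land on a level which is already occupied, and such losses could accumulate. For Theorem \ref{corr} we also need to know that few words come close to being optimal. The following estimate gives both facts.

\begin{prop}\label{key}
As $n\to\infty$,
\[
\sum_{w\in D^n}b^{-E(w)/2}\leq b^{-sn/2+o(n)}.
\]
In particular, $E(w)\geq sn-o(n)$ uniformly for $w\in D^n$.
\end{prop}

\begin{proof}
By (\ref{parameters}) we have $s\geq5\eta$, and $\alpha(i)\geq2s-\eta$ for every letter $i$. Fix $w\in D^n$. Runs now refer to this finite word. Let $Z$ be the set of times with $w_j=0$, and let $\Lambda=\ell(Z)\cap[1,n]$. Each $l\notin Z$ contributes at least $\alpha(w_l)$ to $E(w)$, and each $l\in\Lambda$ contributes $\tau\geq\alpha_++120\eta$. Hence
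\[
E(w)\geq\sum_{j\notin Z}\alpha(w_j)+2s\,|\Lambda\cap Z|+120\eta\,|\Lambda|.
\]
To a run $I=(a,a+T]$ with delay $g$ we attach the \emph{block} $(a-g,a+T]$. Blocks are pairwise disjoint. The non-zero letters of the block contribute $\sigma_g$ to the first sum. If $T>g$, then at least half of the points of $(a+g,a+T]$ belong to $\Lambda\cap Z$. A time outside all the blocks contributes at least $2s-\eta\geq s+\eta$. If there are $n_0$ such times, it follows that
\begin{equation}\label{balance}
E(w)-sn\geq\eta n_0+\sum_I\beta(I)+120\eta\,|\Lambda|,
\end{equation}
where
\[
\beta(I)=\sigma_g-sg-s\min\{T,g\}.
\]
Call a time \emph{crowded} if it belongs to a subinterval of $[1,n]$ in which $\Lambda$ has density at least $1/12$. A minimal family of such intervals covering the crowded times covers no point more than twice. So there are at most $24|\Lambda|$ crowded times, and the last term of (\ref{balance}) provides $5\eta$ for each of them. We divide the runs into three classes.
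\\ \\
(i) \emph{Runs with $n-a\geq2g$ and $T\leq g/2$.} Here
\[
\beta(I)\geq(s/2-\eta)g\geq\tfrac32\eta g\geq\eta(g+T).
\]
(ii) \emph{Runs with $n-a\geq2g$ and $T>g/2$.} Here
\[
\beta(I)\geq-\eta g\geq\eta(g+T)-5\eta T.
\]
The first $\lceil T/4\rceil$ times of $I$ have distinct levels in $(a,\,a+g+\lceil T/2\rceil]$. These levels are at most $a+3T$. They are also at most $n$, since $n-a-g\geq(n-a)/2\geq T/2$. Thus $\Lambda$ has density at least $1/12$ in $(a,\min\{n,a+3T\}]$, and every time in $I$ is crowded. This pays for the term $-5\eta T$.
\\ \\
(iii) \emph{Runs with $n-a<2g$}, which we call \emph{late}. If two late runs start after times $a<a'$, and the second has delay $g'$, then
\[
n-a\geq g'+(n-a')\geq\tfrac32(n-a').
\]
So there are only $O(\log n)$ late runs. By (\ref{frequency}), for every $\epsilon>0$ there is a constant $C_\epsilon$ such that $\beta(I)\geq\sigma_g-2sg\geq-\epsilon g-C_\epsilon$. The delays add up to at most $n$. Therefore the sum of $\beta(I)$ over the late runs is at least $-o(n)$, uniformly in $w$. Moreover, if $T>g$, then the times in $(a+g,a+T]$ are crowded, and each of them receives $5\eta$.
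\\ \\
Let $X$ be the union of the intervals $(a-g,\,a+\min\{T,g\}]$ over the late runs. We have found a surplus of at least $\eta$ in (\ref{balance}) for every time outside $X$. That is,
\begin{equation}\label{surplus}
E(w)\geq sn+\eta\,(n-|X|)-o(n),
\end{equation}
uniformly in $w$. There are $\exp(O(\log^2n))$ possibilities for the list of triples $(a,g,T)$ belonging to the late runs. This list determines $X$ and the letters of $w$ on $X$. Hence at most $N^{n-|X|}=b^{\eta(n-|X|)/2}$ words have any given list. By (\ref{surplus}), they contribute at most $b^{-sn/2+o(n)}$ to the sum. Adding over the lists completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

It remains to show that (1) implies (4). For $s=0$ a single map suffices. For $0<s<1/2$, take the RIFS of Section \ref{construction}. By Lemma \ref{mass} and Proposition \ref{key}, every set of diameter at most $b^{-n}$ has $\mu_\omega$-measure at most $b^{-sn+o(n)}$. The mass distribution principle gives $\hd F_\omega\geq s$ for every $\omega$. Lemmas \ref{lowerbox} and \ref{cover}, together with (\ref{frequency}), give $\lbd\I\leq s$. Thus
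\[
s\leq\hd\I\leq\lbd\I\leq s,
\]
and Theorem \ref{fraserthm} gives (4).
\\ \\
For $s\geq1/2$, choose an integer $k>2s$, carry out the construction for $s/k$, and replace each $\I_i$ by its $k$-fold Cartesian power. This is a strongly separated rational affine RIFS on $\R^{3k}$ with attractors $F_\omega^k$. The bounds on measures and on covering numbers are both raised to the power $k$, so both typical dimensions equal $s$. \hfill\qed

\subsection{Proof of Theorem \ref{corr}}\label{corrproof}

Denote the required dimension by $s_*\in\Sigma_2$. A point mass deals with $s_*=0$. Since $C_\delta(\mu^k)=C_\delta(\mu)^k$ for Cartesian powers, we may assume that $0<s_*<1/2$. For a small enough rational $\eta>0$, the conditions (\ref{parameters}) can be met with $s=s_*-\eta$. Carry out the construction with these values, and merge the $\I_i$ into the single IFS
\[
\big\{p\mapsto A_ip+\varepsilon u_i-ie_2\ :\ i\in D,\ \varepsilon=0,\dots,b^{\alpha(i)}-1\big\}.
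\]
It is strongly separated by (\ref{sep}). Give the map with indices $(i,\varepsilon)$ the weight $N^{-1}b^{-\alpha(i)}$, and let $\mu$ be the self-affine measure. Then $\mu=\int\mu'_\omega\,d\mathbb P(\omega)$, where $\mathbb P$ is the uniform Bernoulli measure on $\Omega$ and $\mu'_\omega$ is a translate of $\mu_\omega$.
\\ \\
By Lemma \ref{mass}, $C_{b^{-n}}(\mu'_\omega)\leq b^{-E(\omega_1\dots\omega_n)}$. Minkowski's inequality and Proposition \ref{key} give
\[
C_{b^{-n}}(\mu)\leq\Big(N^{-n}\sum_{w\in D^n}b^{-E(w)/2}\Big)^2\leq b^{-(s+\eta)n+o(n)}.
\]
In the other direction, a translate of $K_{w^{(n)}}$ has $\mu$-measure at least $N^{-2n}$. By Lemma \ref{cover}, it meets $O(b^{\sigma_n})$ cubes of the $b^{-2n}$-mesh. The Cauchy--Schwarz inequality gives a constant $c>0$ with
\[
C_{b^{-2n}}(\mu)\geq c\,N^{-4n}b^{-\sigma_n}=c\,b^{-2\eta n-\sigma_n}.
\]
Therefore
\[
s+\eta-o(1)\leq\frac{\log C_{b^{-2n}}(\mu)}{\log b^{-2n}}\leq\frac{\sigma_n}{2n}+\eta+o(1).
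\]
By (\ref{frequency}), the lower limit is $s+\eta=s_*$, and it is a limit if $s_*\in\Delta_2$. \hfill\qed

\subsection{Proof of Theorem \ref{assouad}}\label{assouadproof}

Take the queue machine of Lemma \ref{machine} (1), and number its instructions $1,\dots,M$. Let $\tau=9/10$, and let $b$ be a power of $2^{20}$ which satisfies (\ref{base}) and $M+1\leq b^{1/20}$. We keep the matrices $A_1,\dots,A_M$ of Section \ref{matrices}, but in this section we set $A_0=b^{-1}\mathrm{Id}$. Let $F$ be the attractor of the maps
\[
p\mapsto A_0p+\varepsilon u\quad(\varepsilon=0,\dots,b^\tau-1),
\qquad
p\mapsto A_ip-ie_2\quad(i=1,\dots,M).
\]
This IFS is obtained effectively from the Turing machine, and it is strongly separated by (\ref{sep}). A point of $F$ is coded by a sequence of letters $\omega_j\in\{0,\dots,M\}$, together with a digit $\varepsilon_j$ at each time with $\omega_j=0$. Once the letters are fixed, the point is a constant plus $\sum\varepsilon_jf_j$, where $f_j=A_{\omega_1}\cdots A_{\omega_{j-1}}u$. We make two observations.
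\\ \\
First, zeros no longer interrupt a computation. So we now define the delay of a run $I$ to be the largest $g$ such that the last $g$ \emph{non-zero} letters before $I$, read backwards, are $t_1\dots t_g$. With $\ell(j)=j+g$ for $j\in I$, Lemma \ref{check} again gives (\ref{size}). Let $W_I$ be the set of times of these $g$ letters. The sets $W_I$ are pairwise disjoint. Indeed, if $W_I$ met $W_{I'}$ for a later run $I'$, then $W_{I'}$ would contain the last element of $W_I$, and so would contain the letter $t_1$ twice.
\\ \\
Second, let $y_j$ be the $(2,2)$ entry of $A_{\omega_1}\cdots A_{\omega_j}$, with $y_0=1$. Then $b^{-2}\leq y_j/y_{j-1}\leq b^{-1}$, and the $(3,3)$ entry is at most $y_j$. The second coordinates of the translations are distinct integers. So, by (\ref{sep}), two points whose codings first differ at time $j$ have second coordinates at least $y_{j-1}/2$ apart.
\\ \\
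\emph{Proof of (1)}
\\ \\
Let the computation have length $G<\infty$, so that all delays are at most $G$. Implied constants may depend on $G$ and on the IFS. Fix $p\in F$ and $0<r<R<1/2$. Let $m$ be the first time with $y_m\leq2R$ along the coding of $p$, and choose $k$ with $b^{-k}R\leq r<b^{1-k}R$. By the second observation, $F\cap B(p,R)$ lies in a single cylinder of depth $m$. Also $2Rb^{-2}\leq y_m\leq b^{-m}$, so $r=O(b^{-m-k})$. Each subcylinder of depth $m+k$ has width $O(b^{-m-k})$ in the first coordinate and $O(r)$ in the other two.
\\ \\
Cut $B(p,R)$ into $O(b^k)$ slabs by dividing the first coordinate into intervals of length $r$. The part of a subcylinder inside a slab is covered by $O(1)$ sets of diameter $r$. So we must count the subcylinders which meet a given slab.
\\ \\
Fix the letters at the times in $(m,m+k]$, which can be done in at most $b^{k/20}$ ways. Suppose that $k_0$ of them are zero. Call a time $j\in(m,m+k]$ with $\omega_j=0$ \emph{good} if $\ell(j)\leq m+k$ and $\ell(j)$ lies in the same run as $j$, and \emph{bad} otherwise. A run $I$ contains at most $|W_I|$ bad times. The relevant sets $W_I$ are disjoint, and they lie among the $k-k_0$ non-zero times in $(m,m+k]$ and the last $G$ non-zero times up to $m$. The number of bad times is therefore at most
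\[
\min\{k_0,\ k-k_0+G\}\leq(k+G)/2.
\]
So there are $O(b^{\tau k/2})$ choices for the digits at the bad times. Fix these as well. The good times have distinct levels, all at most $m+k$. By Lemma \ref{sums}, different choices of their digits give subcylinders whose centres are more than $b^{-m-k}$ apart in the first coordinate. Only $O(1)$ of these meet the slab. Altogether,
\[
N_r\big(F\cap B(p,R)\big)=O\big(b^k\,b^{k/20}\,b^{9k/20}\big)=O\big((R/r)^{3/2}\big).
\]
\emph{Proof of (2)}
\\ \\
Now the computation is infinite. Consider the $b^{2\tau n}$ cylinders with letters
\[
t_nt_{n-1}\dots t_1\ 0^n\ t_2\ 0^n.
\]
Their centres belong to $F$, because the origin does. The first run has delay $n$, and levels $2n+1,\dots,3n$. The second has delay $0$, since $t_2\neq t_1$, and levels $2n+2,\dots,3n+1$. By (\ref{size}), the centres form a set of diameter $O(b^{-2n})$.
\\ \\
If two centres have different digits in the first run, then their second coordinates differ by at least $y_{2n-1}/2=b^{1-3n}/2$. If they differ only in the second run, then their first coordinates differ by more than $b^{-3n-1}$, by Lemma \ref{sums}. So a ball of radius $O(b^{-2n})$ contains $b^{2\tau n}$ points of $F$ which are more than $b^{-3n-1}$ apart. Letting $n\to\infty$ gives $\ad F\geq2\tau=9/5$.
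\\ \\
An approximation of $\ad F$ to within $1/10$ would distinguish (1) from (2), and so would decide the halting problem. \hfill\qed

\section{Examples}

We give two instances of the construction in Section \ref{construction}.

\subsection{A dimension which encodes the halting problem}

Enumerate the Turing machines, let $\mathcal K$ be the set of $n\geq1$ for which the $n$th machine halts on the blank tape, and put
\[
s=\sum_{n\in\mathcal K}4^{-n}\in(0,1/3).
\]
Running the first $k$ machines for $k$ steps gives a computable sequence tending to $s$, so $s\in\Delta_2$. It is not computable, since approximations to $s$ determine $\mathcal K$. By Theorems \ref{main} and \ref{corr}, this number is both a typical Hausdorff dimension and a correlation dimension in $\R^3$.
\\ \\
The individual IFSs give no sign of this. By (\ref{eigen}), the attractor of each $\I_i$ is a self-similar Cantor set contained in a line, and its dimension is one of the rational numbers $\alpha_-$, $\alpha_+$ and $\tau/2$.

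\subsection{Two values which cannot be told apart}

Take $\alpha_-=1/15$, $\alpha_+=1/14$ and $\tau=9/10$. Then $\eta=1/210$, and (\ref{parameters}) holds for all $s\in[1/30,1/28]$. Given a Turing machine, let $r_k=0$ if it halts within $k$ steps, and $r_k=1$ otherwise. From this sequence the construction effectively produces a RIFS on $\R^3$ such that, for typical $\omega$,
\[
\hd F_\omega=\begin{cases}1/30&\text{if the machine halts,}\\ 1/28&\text{otherwise.}\end{cases}
\]
So the typical dimension cannot be found even when it is known to be one of two given rationals. For instance, let the machine search for a contradiction in ZFC. If ZFC is consistent, then the typical dimension of the resulting RIFS is $1/28$, but ZFC cannot exclude the value $1/30$.

\section{Discussion}

We end with some limitations of the results and some questions.
\\ \\
(1) \emph{The plane.} Our matrices need three dimensions: one for the cancellation, and one for each end of the queue. We do not know whether the typical Hausdorff dimension of a planar rational affine RIFS is always computable. Nor have we tried to minimise the ambient dimension when $s\geq1/2$.
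\\ \\
(2) \emph{Irreducible systems.} The examples are triangular, and the vector $u$ is tied to the matrices. There is therefore no conflict with the formulae for generic or irreducible systems in \cite{falconer88, falconer99, bhr, lpz}. Our results show that, for the quantities considered here, separation alone is not enough for an effective theory. Is it enough if the linear parts of each IFS also generate a Zariski dense group?
\\ \\
(3) \emph{Packing dimension.} The typical packing dimension is a supremum over $\omega$ \cite{fraser}. Our cancellations make attractors smaller, so the method gives no information about whether this supremum is computable.
\\ \\
(4) \emph{The Hausdorff dimension of a self-affine set.} The typical Hausdorff dimension, the correlation dimension and the Assouad dimension are all sensitive to rare words along which the attractor is unusually concentrated. We see no way to make such words decide the Hausdorff dimension of a single self-affine set, or the almost sure dimension of a RIFS with independent choices and rational probabilities. We do not know whether these two numbers are computable for every rational affine system.

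\begin{thebibliography}{99}

\bibitem{bhr} B. B\'ar\'any, M. Hochman and A. Rapaport. Hausdorff dimension of planar self-affine sets and measures, \emph{Invent. Math.}, {\bf 216}, (2019), 601--659.

\bibitem{bkr} B. B\'ar\'any, A. K\"aenm\"aki and E. Rossi. Assouad dimension of planar self-affine sets, \emph{Trans. Amer. Math. Soc.}, {\bf 374}, (2021), 1297--1326.

\bibitem{dube} S. Dube. Undecidable problems in fractal geometry, \emph{Complex Systems}, {\bf 7}, (1993), 423--444.

\bibitem{falconer88} K. J. Falconer. The Hausdorff dimension of self-affine fractals, \emph{Math. Proc. Cambridge Philos. Soc.}, {\bf 103}, (1988), 339--350.

\bibitem{falconer99} K. J. Falconer. Generalized dimensions of measures on self-affine sets, \emph{Nonlinearity}, {\bf 12}, (1999), 877--891.

\bibitem{fraser} J. M. Fraser. Dimension and measure for typical random fractals, \emph{Ergodic Theory Dynam. Systems}, {\bf 35}, (2015), 854--882; arXiv:1112.4541.

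\bibitem{book} J. M. Fraser. \emph{Assouad Dimension and Fractal Geometry}, Cambridge University Press, 2020.

\bibitem{fmt} J. M. Fraser, J. J. Miao and S. Troscheit. The Assouad dimension of randomly generated fractals, \emph{Ergodic Theory Dynam. Systems}, {\bf 38}, (2018), 982--1011.

\bibitem{hochman} M. Hochman. On the dynamics and recursive properties of multidimensional symbolic systems, \emph{Invent. Math.}, {\bf 176}, (2009), 131--167.

\bibitem{hm} M. Hochman and T. Meyerovitch. A characterization of the entropies of multidimensional shifts of finite type, \emph{Ann. of Math.}, {\bf 171}, (2010), 2011--2038.

\bibitem{jk} T. Jolivet and J. Kari. Undecidable properties of self-affine sets and multi-tape automata, \emph{Mathematical Foundations of Computer Science 2014}, Lecture Notes in Comput. Sci., {\bf 8634}, Springer, 2014.

\bibitem{lpz} J. Li, W. Pan and Z. Zhang. Dimension of affine iterated function systems on $\R^d$, preprint, (2026), arXiv:2610.15485.

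\bibitem{mackay} J. M. Mackay. Assouad dimension of self-affine carpets, \emph{Conform. Geom. Dyn.}, {\bf 15}, (2011), 177--187.

\bibitem{morris} I. D. Morris. An inequality for the matrix pressure function and applications, \emph{Adv. Math.}, {\bf 302}, (2016), 280--308.

\bibitem{paterson} M. S. Paterson. Unsolvability in $3\times3$ matrices, \emph{Stud. Appl. Math.}, {\bf 49}, (1970), 105--107.

\bibitem{tb} J. N. Tsitsiklis and V. D. Blondel. The Lyapunov exponent and joint spectral radius of pairs of matrices are hard---when not impossible---to compute and to approximate, \emph{Math. Control Signals Systems}, {\bf 10}, (1997), 31--40.

\bibitem{zw} X. Zheng and K. Weihrauch. The arithmetical hierarchy of real numbers, \emph{Math. Log. Q.}, {\bf 47}, (2001), 51--65.

\end{thebibliography}

\end{document}
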